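\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\gr}{gr^{\mathfrak{D}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}:\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{One-forms and motivic double zeta values of odd weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exact sequence of Li and Liu, which describes the motivic double zeta values $\zm(r,N-r)$, with $N$ and $r\geq3$ odd, by period polynomials of weights $N-1$ and $N+1$. The two polynomials are combined into one differential form, and the linear system to be solved becomes the three-term relation for this form. The argument also recovers Ma's relations and shows that there are no others.
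\end{abstract}

\subjclass[2020]{Primary 11M32, Secondary 11F67}
\keywords{Double zeta values, period polynomials, differential forms}
\maketitle

\section{Introduction}

For integers $r\geq1$ and $s\geq2$, the double zeta value of weight $r+s$ is
\[
\zeta(r,s)=\sum_{0<k_1<k_2}\frac{1}{k_1^{r}k_2^{s}}.
\]
It is the period of an element $\zm(r,s)$ of Brown's algebra $\HH$ of motivic multiple zeta values \cite{brown}. This algebra is graded by weight and filtered by depth, and we write $\gr_k\HH$ for the $k$-th graded piece of the depth filtration.

Throughout, $N\geq5$ is odd. Let $\DD_N^{od,ev}\subseteq\gr_2\HH$ be the span of the classes of $\zm(r,N-r)$ with $r$ odd and $3\leq r\leq N-2$. Let $\gr_1\HH^{od}$ and $\gr_1\HH^{ev}$ be spanned by the classes of $\zm(k)$ with $k\geq3$ odd and $k\geq2$ even, respectively. Write $W_h^+$ and $W_h^-$ for the odd and the even restricted period polynomials of weight $h$. Our aim is a new proof of the following theorem of Li and Liu \cite{liliu}.

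\begin{Thm}\label{exact}
The sequence
\[
0\rightarrow \DD_N^{od,ev}\xrightarrow{\partial}(\gr_1\HH^{od}\otimes_{\Q}\gr_1\HH^{ev})_N\xrightarrow{v}(W_{N-1}^+\oplus W_{N+1}^-)^{\vee}\rightarrow 0
\]
is exact for every odd $N\geq5$.
\end{Thm}

The subscript $N$ indicates the part of weight $N$, and $\vee$ the dual. The maps are those of \cite{liliu} and are recalled in Section \ref{galois}: $\partial$ is given by the motivic Galois action, and $v$ is the transpose of a map $j$ found by Zagier \cite[Section 6]{zag}.

Zagier showed that $j$ is injective and that $\Img j\subseteq\Ker\partial^{\vee}$. The difficulty is the opposite inclusion. Li and Liu split an element of $\Ker\partial^{\vee}$ into a symmetric and an antisymmetric part. They show that both parts stay in the kernel, using Newton interpolation and a binomial identity checked in nine cases, and then treat each part by a separate argument. For later accounts of the result see \cite{hirose} and \cite{tasaka}.

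We keep the two parts together. Put $z=-x-y$, and let $\Tr$ denote the sum over the cyclic permutations of $x,y,z$. A linear functional on the middle term is encoded by a polynomial $C(x,y)$, to which we attach the one-form
\[
\omega_C=C(x,y)\,dy-C(y,x)\,dx.
\]
The proof has three steps.\\
Step $1$: We write $\omega_C=p\,(x\,dy-y\,dx)-dq$, with $p$ symmetric and $q$ antisymmetric.\\
Step $2$: We show that $C\in\Ker\partial^{\vee}$ exactly when the polynomial
\[
R_C(x,y)=C(x,y)+C(y,x)-C(z,x)-C(z,y)
\]
is zero.\\
Step $3$: We observe that $\Tr\omega_C=R_C(z,x)\,dx-R_C(y,z)\,dy$. So $R_C=0$ is equivalent to $\Tr p=\Tr q=0$, and these are the period relations.

This gives both inclusions at once, and no binomial identity has to be checked. The only outside facts used are the double shuffle relations in depth two and the basic properties of the Galois action stated in Section \ref{galois}.

The relations among the double zeta values can be handled in the same way. Let $\mathfrak{R}_N$ be the space of rational vectors $(c_r)$, indexed by the odd $r$ with $3\leq r\leq N-2$, such that $\sum_r c_r\zm(r,N-r)\in\Q\,\zm(N)$. For $p\in W_{N-1}^+$ and $q\in W_{N+1}^-$, expand
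\begin{equation}\label{defa}
y\,p(x+y,y)+\frac{\partial}{\partial x}\,q(x+y,y)=\sum_{r=1}^{N-1}\binom{N-2}{r-1}a_r\,x^{N-r-1}y^{r-1}
\end{equation}
and set $\xi(p,q)=(a_r-a_{N-r})_{3\leq r\leq N-2,\ \mathrm{odd}}$.

\begin{Thm}\label{isom}
The map $\xi$ takes $W_{N-1}^+\oplus W_{N+1}^-$ bijectively onto $\mathfrak{R}_N$.
\end{Thm}

Ma \cite{ma} proved that $\xi$ is an injection into $\mathfrak{R}_N$, and surjectivity is due to Li and Liu. We prove both statements. The models for these results are the theorems of Gangl, Kaneko and Zagier \cite{gkz} and of Baumard and Schneps \cite{schneps} in even weight.

Several ingredients below are known. The splitting in Step $1$ is a case of the classical Clebsch--Gordan decomposition, and up to a factor $N-1$ it yields the pair $(p,q)$ of \cite{liliu}. The exchange of $x$ and $y$ in Step $2$ is used in \cite{liliu} in the special cases $p=0$ and $q=0$. The proof of Proposition \ref{matrix} rederives Euler's reduction formula \cite[Proposition 7]{zag} modulo $\zm(N)$, and the use of an invariant pairing for Theorem \ref{isom} follows \cite{gkz}. What this note adds is the use of $\omega_C$, with Steps $2$ and $3$ for arbitrary $C$.

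\section{The Galois action and period polynomials}\label{galois}

We begin with notation. Put $w=N-2$ and $z=-x-y$. Let $\gamma$ be the substitution $(x,y,z)\mapsto(y,z,x)$. It has order three, acts on polynomials and on polynomial one-forms in $x,y$, and commutes with $d$. Put $\Tr=1+\gamma+\gamma^2$. The form
\[
\theta=x\,dy-y\,dx
\]
is fixed by $\gamma$, since $\gamma$ has determinant $1$.

Let $I$ be the set of pairs $(m,n)$ of positive integers with $2m+2n+1=N$. Let $T$ be the middle term in Theorem \ref{exact}. It has the basis $\zm(2m+1)\otimes\zm(2n)$, $(m,n)\in I$. We identify $T^{\vee}$ with
\[
\CC=\bigoplus_{(m,n)\in I}\Q\,x^{2m}y^{2n-1}
\]
by taking these monomials as the dual basis, and write $\langle C,t\rangle$ for the value of $C\in\CC$ at $t\in T$. Every $C\in\CC$ has degree $w$, is even in $x$, is odd in $y$, and satisfies $C(0,y)=0$. Define $\omega_C$ and $R_C$ as in the introduction.

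We need two standard facts about $\HH$. Recall that $\zm(1)=0$, and that in weight $k\geq2$ the elements of depth at most one form the line $\Q\,\zm(k)$.

\smallskip
$(1)$ For odd $s\geq3$, the generator $\sigma_s$ of the motivic Lie algebra acts on $\HH$ by a derivation $\partial_s$. It lowers the weight by $s$ and the depth by at least one, and is normalized so that $\partial_s\zm(k)=\delta_{s,k}$ for $k\geq2$. See \cite[Section 3]{brown} and \cite{depth}.

\smallskip
$(2)$ The regularized double shuffle relations hold in $\HH$. In particular, for $r,s\geq1$ with $r+s=N$,
\begin{align*}
\zm(r)\zm(s)&=\zm(r,s)+\zm(s,r)+\zm(N)\\
&=\sum_{b=1}^{N-1}\left[\binom{b-1}{r-1}+\binom{b-1}{s-1}\right]\zm(N-b,b),
\end{align*}
where $\zm(N-1,1)$ is shuffle regularized. See \cite{gon}, \cite{souderes}, and \cite[Section 2]{matasaka} for this formulation.

\smallskip
The map $\partial$ in Theorem \ref{exact} is the restriction to $\DD_N^{od,ev}$ of
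\[
\partial:\gr_2\HH_N\rightarrow T,\qquad \partial u=\sum_{3\leq s\leq N-2,\ \mathrm{odd}}\zm(s)\otimes\partial_su.
\]
By $\partial^{\vee}$ we always mean the transpose of this restriction.

\begin{prop}\label{matrix}
The map $\partial$ is injective on $\DD_N^{od,ev}$. For $C\in\CC$ and $(m,n)\in I$, the number $\langle C,\partial\zm(2m+1,2n)\rangle$ is the coefficient of $x^{2m}y^{2n-1}$ in $R_C$.
\end{prop}

\begin{pf}
Consider the following polynomials with coefficients in $\gr_2\HH_N$:
\[
Z=\sum_{\substack{r+s=N\\ r,s\geq1}}\zm(r,s)\,x^{r-1}y^{s-1},\qquad
Q=\sum_{(m,n)\in I}\zm(2m+1)\zm(2n)\,x^{2m}y^{2n-1}.
\]
Fact $(2)$ reads
\[
Z(x,y)+Z(y,x)=Q(x,y)+Q(y,x)=Z(x,x+y)+Z(y,x+y).
\]
Put $E(x,y)=Z(x,-y)+Q(x,y)-Q(z,x)-Q(z,y)$. As $Z$ has odd degree, the first equality, with $y$ replaced by $-y$, says that $E(x,y)=E(y,x)$. The second says that $E(x,z)+E(y,z)=0$. Hence $\gamma E=-E$, and $\gamma^3=1$ forces $E=0$. In other words,
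\[
-Z(x,-y)=R_Q(x,y)-Q(y,x).
\]
Since $Q(y,x)$ is odd in $x$, the class of $\zm(2m+1,2n)$ is the coefficient of $x^{2m}y^{2n-1}$ in $R_Q$.

In particular, $\DD_N^{od,ev}$ lies in the span of the products $\zm(2m+1)\zm(2n)$. By fact $(1)$, $\partial$ sends these products to the basis $\zm(2m+1)\otimes\zm(2n)$ of $T$, so it is injective on their span. For the same reason, applying $u\mapsto\langle C,\partial u\rangle$ to the coefficients turns $Q$ into $C$, and therefore $R_Q$ into $R_C$.
\end{pf}

We write period polynomials in homogeneous form. For even $h$, the space $W_h^{\pm}$ consists of the homogeneous $P\in\Q[x,y]$ of degree $h-2$ such that $P(0,y)=0$, $P(y,x)=\pm P(x,y)$ and
\[
P(x,y)+P(-y,x)=0,\qquad P(x,y)+P(x-y,x)+P(-y,x-y)=0.
\]
Given the symmetry, the first equation says that $P$ is odd in each variable for the sign $+$, and even in each variable for the sign $-$. The second equation, with $y$ replaced by $-y$, then says that $\Tr P=0$.

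So let $V^+$ be the space of symmetric polynomials in the span of the $x^{2m-1}y^{2n-1}$, and $V^-$ the space of antisymmetric polynomials in the span of the $x^{2m}y^{2n}$, where $(m,n)\in I$. Then
\begin{equation}\label{period}
W_{N-1}^+=\{p\in V^+\mid\Tr p=0\},\qquad W_{N+1}^-=\{q\in V^-\mid\Tr q=0\}.
\end{equation}
For $q\in V^-$, let $q_1,q_2$ be the derivatives in the first and second variable. Antisymmetry gives $q_1(y,x)=-q_2(x,y)$. Define
\[
J:V^+\oplus V^-\rightarrow\CC,\qquad J(p,q)=x\,p(x,y)+q_1(y,x)=xp-q_2.
\]
At $(x,y)=(X,1)$ this is $Xp(X)+X^{N-2}q'(1/X)$, where $p(X)=p(X,1)$ and $q(X)=q(X,1)$. Thus the restriction of $J$ to $W_{N-1}^+\oplus W_{N+1}^-$ is the map $j$ of \cite{liliu}. By definition, $v$ is the transpose of $j$.

\begin{prop}\label{split}
\textup{(i)} If $P,P'\in\Q[x,y]$ satisfy $P\theta=dP'$ and $P'$ is homogeneous of degree $N-1$, then $P=P'=0$.

\textup{(ii)} If $C=J(p,q)$, then $\omega_C=p\,\theta-dq$.

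\textup{(iii)} The map $J$ is bijective. In particular, $v$ is surjective.
\end{prop}

\begin{pf}
(i) Substitute $x$ for $dx$ and $y$ for $dy$. By Euler's identity we get $0=(N-1)P'$. Then $P\theta=0$, so $P=0$.

(ii) We have $C(x,y)=xp-q_2$ and $C(y,x)=yp+q_1$.

(iii) By (i) and (ii), $J$ is injective. Taking coefficients identifies $V^+$ and $V^-$ with the symmetric and the antisymmetric functions on $I$, so $\dim V^++\dim V^-=|I|=\dim\CC$.
\end{pf}

\section{Exactness in the middle term}\label{key}

By duality, $\Img\partial=\Ker v$ is equivalent to $\Ker\partial^{\vee}=\Img j$. Since $J$ is bijective, this amounts to the following statement.

\begin{prop}\label{poly}
Let $p\in V^+$, $q\in V^-$ and $C=J(p,q)$. Then $C\in\Ker\partial^{\vee}$ if and only if $p\in W_{N-1}^+$ and $q\in W_{N+1}^-$.
\end{prop}

For $C\in\CC$ put $F_C=C(x,z)-C(y,z)$. Then $\gamma F_C=C(y,x)-C(z,x)$ and $\gamma^2F_C=C(z,y)-C(x,y)$, so
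\begin{equation}\label{cob}
R_C=\gamma F_C-\gamma^2F_C.
\end{equation}

\begin{lem}\label{kernel}
A polynomial $C\in\CC$ lies in $\Ker\partial^{\vee}$ if and only if $R_C=0$.
\end{lem}

\begin{pf}
By Proposition \ref{matrix}, $C\in\Ker\partial^{\vee}$ if and only if no monomial $x^{2m}y^{2n-1}$ with $(m,n)\in I$ occurs in $R_C$. This certainly holds when $R_C=0$. Conversely, suppose it holds. Since $R_C$ is symmetric, the monomials $x^{2n-1}y^{2m}$ do not occur either, and so $R_C=c\,(x^w+y^w)$ for some $c\in\Q$. By \eqref{cob},
\[
0=\Tr R_C=2c\,(x^w+y^w+z^w).
\]
At $x=y=1$ the last factor is $2-2^w\neq0$. Hence $c=0$.
\end{pf}

\begin{lem}\label{trace}
For every $C\in\CC$ we have $\Tr\omega_C=R_C(z,x)\,dx-R_C(y,z)\,dy$.
\end{lem}

\begin{pf}
Collecting the six terms gives
\[
\Tr\omega_C=[C(z,x)-C(y,x)]\,dx+[C(x,y)-C(z,y)]\,dy+[C(y,z)-C(x,z)]\,dz.
\]
Now put $dz=-dx-dy$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{poly}]
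Apply $\Tr$ to $\omega_C=p\,\theta-dq$. Since $\gamma$ fixes $\theta$ and commutes with $d$, Lemma \ref{trace} gives
\[
R_C(z,x)\,dx-R_C(y,z)\,dy=(\Tr p)\,\theta-d(\Tr q).
\]
By Lemma \ref{kernel}, the left side vanishes if and only if $C\in\Ker\partial^{\vee}$. By Proposition \ref{split}(i), the right side vanishes if and only if $\Tr p=\Tr q=0$. We conclude by \eqref{period}.
\end{pf}

Propositions \ref{matrix}, \ref{poly} and \ref{split}(iii) give exactness at the first, second and third terms. This proves Theorem \ref{exact}. It remains to identify the relations.

\medskip
\begin{pf}[Proof of Theorem \ref{isom}]
Let $C=j(p,q)$. Then $R_C=0$ by Proposition \ref{poly} and Lemma \ref{kernel}, so $\gamma F_C=F_C$ by \eqref{cob}. The left side of \eqref{defa} is $C(y,x+y)$. Putting $c_r=a_r-a_{N-r}$ for $1\leq r\leq N-1$, we therefore have
\[
F_C=C(y,x+y)-C(x,x+y)=\sum_{r=1}^{N-1}\binom{w}{r-1}c_r\,x^{N-r-1}y^{r-1}.
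\]
Note that $c_{N-r}=-c_r$ and $c_1=F_C(1,0)=-C(1,1)=R_C(0,1)=0$.

We first show that $\xi(p,q)\in\mathfrak{R}_N$. On homogeneous polynomials of degree $w$, define
\[
B\Big(\sum_if_i\,x^iy^{w-i},\ \sum_ig_i\,x^{w-i}y^i\Big)=\sum_{i=0}^{w}(-1)^i\binom{w}{i}^{-1}f_ig_i.
\]
Then $B((ax+by)^w,(a'x+b'y)^w)=(a'b-ab')^w$. As $w$-th powers span, $B$ is invariant under $\mathrm{SL}_2(\Q)$, and in particular under $\gamma$. Take any $D\in\CC$ and write $R_D=\sum_r\rho_r\,x^{r-1}y^{N-r-1}$, so that $\rho_{N-r}=\rho_r$. By \eqref{cob} and $\gamma F_C=F_C$,
\[
0=B(R_D,F_C)=\sum_{r=1}^{N-1}(-1)^{r-1}\rho_rc_r=2\sum_{3\leq r\leq N-2,\ \mathrm{odd}}\rho_rc_r.
\]
In the last sum $\rho_r=\langle D,\partial\zm(r,N-r)\rangle$, by Proposition \ref{matrix}. Since $D$ is arbitrary and $\partial$ is injective, we get $\xi(p,q)\in\mathfrak{R}_N$.

Next suppose that $\xi(p,q)=0$. Then all the $c_r$ vanish, so $F_C=0$, that is, $C(x,z)=C(x+z,z)$. The polynomial $C(X,1)$ is thus periodic, hence equal to the constant $C(0,1)=0$. So $C=0$ and $(p,q)=0$, and $\xi$ is injective.

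Finally, $\dim\mathfrak{R}_N=|I|-\dim\DD_N^{od,ev}$. Since $|I|=\dim T$, Theorem \ref{exact} shows that this equals $\dim(W_{N-1}^+\oplus W_{N+1}^-)$.
\end{pf}

\begin{rem}
By the Eichler--Shimura--Manin theorem, $W_h^{\pm}$ has the dimension of the space $S_h$ of cusp forms of weight $h$ for $\mathrm{SL}_2(\mathbb{Z})$. The matrix of $\partial$ therefore has rank
\[
\frac{N-3}{2}-\dim S_{N-1}-\dim S_{N+1}=\left\lfloor\frac{N}{3}\right\rfloor.
\]
This is the rank statement conjectured in \cite{zag} and first proved in \cite{liliu}.
\end{rem}

\end{document}
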